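\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainthm}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oc}{\mathcal O}

\title[Burglars driven by general diffusions]{Burglars driven by general diffusions: a classification from two axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
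Dremaux characterized the generalized Brownian burglars by maximality and four axioms: stretching covariance, a local-time Markov property, symmetry and side-locality. We keep only the first two axioms. For a boundary target we find all solutions. For an interior target, every irreducible solution is driven by a linear diffusion. Conversely, every diffusion with bicontinuous local times drives a solution until it first reaches infinity, however singular its scale function is. Under a condition at infinity the path continues beyond that time, and an example shows that some condition is needed. We deduce the complete list of side-local families, without symmetry or maximality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be a positive continuous function on an open interval, regarded as a stock of local time. A path $X$ with local time $L_X$ draws on this stock, and leaves $\lambda_t=\lambda-L_X(t,\cdot)$ at time $t$. The first example is the burglar of Warren and Yor \cite{WY}, which describes a Brownian motion given its final local times. Warren \cite{War} related it to the flow of Bass and Burdzy \cite{BB,HW}. Lupu, Sabot and Tarr\`es \cite{LST} found the corresponding process inside a loop-soup of intensity $1/2$, and A\"id\'ekon, Hu and Shi \cite{AHS} treated all positive intensities.

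Dremaux \cite{D} placed these processes in a family indexed by $\nu\in\R$. Given a target $x_0$, the path is encoded by its \textbf{driver}
$$D_t=\int_{x_0}^{X_t}\frac{\dd r}{\lambda_t(r)},$$
and the burglar of intensity $\nu$ is driven by a Brownian motion with drift $(1-\nu)\operatorname{sign}(D)$. The main theorem of \cite{D} says that a family of laws is a burglar family if it is stretching covariant, Markovian, symmetric, side-local and maximal in time.

This theorem is modelled on Schramm's characterization of SLE \cite{Sch}, which rests on covariance and the Markov property. We ask what these two axioms give on their own. Here is the answer; precise statements are in Section \ref{sec:char}.

\begin{mainthm}
Consider a stretching covariant family with the local-time Markov property.
\begin{enumerate}
\item For a boundary target, the driver is a Brownian motion with drift, possibly killed. We list all the possibilities, and they all occur.
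\item For an interior target, the driver of an irreducible family is a linear diffusion. Up to the first time it reaches $\pm\infty$, the drivers with bicontinuous local times are \textbf{exactly} the irreducible diffusions with bicontinuous local times.
\item More generally, up to that time, an irreducible diffusion whose local times have one-sided limits in space is a driver if and only if they are continuous at the target. It can be reflected at $\pm\infty$ if the end in question is tame (Section \ref{sec:diff}).
\item The side-local families form an explicit finite-dimensional list. The maximal ones have one intensity on each side of the target, and symmetry makes the two equal.
\end{enumerate}
\end{mainthm}

Part (4) contains the theorem of \cite{D}. In \cite{D}, drivers are taken to have bicontinuous local times. Under that convention, (2) is a complete classification of irreducible families until the driver first becomes infinite. We do not impose the convention, because by (3) it does not follow from the bicontinuity of $L_X$: a Brownian motion that is skew at a level other than the target is a driver. Part (3) covers all irreducible semimartingale drivers.

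Most of the work goes into existence. One has to show that a curve rising at unit speed while $D$ is below it is a $\mathcal C^1$ function of its starting point. This is known for Brownian motion with drift \cite{BB,HW}, for equations with a drift of bounded variation \cite{Att}, and for Brownian motion perturbed at its maximum \cite{Wang}. Our drivers need not be semimartingales, and their scale functions may have a singular part with any modulus of continuity. So in place of Kolmogorov's criterion we use a martingale in the space variable. The idea comes from the excursion filtration of Walsh \cite{Wal} and McGill \cite{McG}, which Wang \cite{Wang} used to obtain Ray--Knight theorems for Bass--Burdzy flows. These works on flows concern finite drivers. We also prove admissibility through the reflections at infinity, which the burglars with $\nu<1$ require.

One could hope that every diffusion meeting our necessary conditions is a driver for all time. We show that this is false, both at infinity and at finite levels. We do not obtain an exact criterion for reflection, or for local times without one-sided limits. Nor do we classify the reducible families that are not side-local.

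\medskip

Section \ref{sec:form} recalls the formalism of \cite{D} and constructs the paths driven by general diffusions. Section \ref{sec:char} proves the classification. Section \ref{sec:ex} gives the two counterexamples.

\section{Formalism and construction of the paths}\label{sec:form}

\subsection{Capacities, paths and quadratic variation}
A \emph{capacity} is a positive continuous function $\lambda$ on an open interval $I$ such that $\int\dd r/\lambda(r)$ diverges at both ends. A \emph{stretching} from $\lambda$ to $\tilde\lambda$ is an increasing diffeomorphism $g$ between their intervals with $g'=\tilde\lambda\circ g/\lambda$. It extends to the compactified interval $\overline I$. Any capacity can be stretched to the unit capacity on $\R$, uniquely up to translation.

A \emph{path} is a continuous map $X:[0,\zeta)\to\overline I$ that is constant on no interval, taken up to increasing reparametrization. The empty path ($\zeta=0$) is allowed. Stopping times refer to the right-continuous filtration of the path, in any adapted parametrization.

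We need a definition of quadratic variation that ignores the parametrization. Let $N_{u,v}(J)$ be the number of crossings of the segment $J$, in either direction, during $[u,v]$. By \cite[Theorem 1]{Lo}, the truncated variation satisfies
\begin{equation}\label{tv}
\TV^\eps_{u,v}(X):=\sup_{u\le t_0<\dots<t_n\le v}\sum_i\bigl(|X_{t_{i+1}}-X_{t_i}|-\eps\bigr)^+=\int N_{u,v}([y,y+\eps])\,\dd y .
\end{equation}
It is additive over two adjacent time intervals, up to an error $\eps$. We say that $X$ has \emph{quadratic variation} $\dd[X]$, a non-atomic Radon measure on $\{t:X_t\in I\}$, if $\eps\TV^\eps_{u,v}(X)\to[X]([u,v])$ as $\eps\to0$ whenever $X([u,v])\subset I$. For continuous semimartingales this is the usual bracket \cite{LM}.

\begin{lemma}\label{chain}
Let $Y_t=h_t(X_t)$ on a compact time interval. Suppose that near the graph of $X$, $\partial_xh$ is positive and jointly continuous, and $|h_t(x)-h_u(x)|\le A_t-A_u$ for $u<t$, with $A$ finite and nondecreasing. Then $Y$ has a quadratic variation if and only if $X$ has one, and $\dd[Y]=(\partial_xh_t(X_t))^2\dd[X]$.
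\end{lemma}

\begin{proof}
On a short time interval where $a\le\partial_xh\le b$ and $A$ increases by $\delta$,
$$a\,\TV^{\eps/a}(X)-\delta\le\TV^\eps(Y)\le b\,\TV^{\eps/b}(X)+\delta .$$
Multiply by $\eps$, let $\eps\to0$, and sum over a fine partition.
\end{proof}

\subsection{Admissible paths and their drivers}
Following \cite{D}, a path $X$ is \emph{admissible} for $\lambda$ and the target $x_0\in\overline I$ if:
\begin{itemize}
\item it has a quadratic variation of full support, and its occupation measure with respect to $\dd[X]$ has a jointly continuous density $L_X\le\lambda$;
\item for each $t<\zeta$, $\lambda_t=\lambda-L_X(t,\cdot)$ is a capacity on an interval $I_t$ containing $x_0$, and $X_t\in\overline{I_t}$.
\end{itemize}
If $x_0\in\partial I$, we ask instead that $x_0$ be an endpoint of $I_t$, and that $X_t\ne x_0$ for $t<\zeta$.

Let $g_0$ stretch $\lambda$ to the unit capacity, with $g_0(x_0)=0$ if $x_0\in I$. Then
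$$g_t(x)=g_0(x)+\int_{x_0}^x\Bigl(\frac1{\lambda_t(r)}-\frac1{\lambda(r)}\Bigr)\dd r$$
stretches $\lambda_t$ to the unit capacity. It equals $\pm\infty$ beyond $I_t$, and is jointly continuous with values in $\Rb$. The \emph{driver} of $X$ is $D_t=g_t(X_t)$.

By Lemma \ref{chain}, stretchings preserve admissibility and drivers. So we take $\lambda=1$, $g_0=\mathrm{id}$ and $x_0\in\{0,\pm\infty\}$ from now on. As in \cite{D}, the occupation formula and Lemma \ref{chain} give $\dd[D]=\lambda_t(X_t)^{-2}\dd[X]$ on $\{t:D_t\in\R\}$, and
\begin{equation}\label{flow}
g_t(x)=x+\int_0^t\1\{x_0<D_u<g_u(x)\}\,\dd[D]_u\qquad(x>x_0).
\end{equation}
The mirror equation holds for $x<x_0$.

\begin{lemma}\label{det}
The driver is a path in $\Rb$, and $D|_{[0,t]}$ determines $X|_{[0,t]}$.
\end{lemma}

\begin{proof}
Where $D$ is finite, $\dd[D]$ has full support. If $D=+\infty$ on an interval, then $X_t=\sup I_t$ is monotone there, which is impossible. So $D$ is constant on no interval.

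Let $g$ and $\tilde g$ be the flows of two admissible paths with the same driver. For $x_0<x<x'$, (\ref{flow}) shows that $\tilde g_t(x')-g_t(x)$ is nondecreasing while it is positive and finite. Hence $\tilde g_t(x')\ge g_t(x)$. Letting $x'\downarrow x$ and exchanging roles gives $g=\tilde g$. Finally $X_t=g_t^{-1}(D_t)$.
\end{proof}

\subsection{Diffusion drivers}\label{sec:diff}
Let $s:\R\to\R$ be continuous and strictly increasing, with $s(0)=0$. Let $W$ be a Brownian motion in the closure of $s(\R)$, reflected at its finite endpoints. Put $D=s^{-1}(W)$, and let $L^z_t$ be the local time of $W$ at $s(z)$. An end $\pm\infty$ of infinite scale is never reached, but $D$ may start there, as a concatenation of independent first-passage paths between consecutive integers.

Let $k$ be a measure on $\Rb$ that is locally finite on $\R$. We write $D^{s,k}$ for $D$ killed when $\int L^z_t\,k(\dd z)$ exceeds an independent standard exponential variable. An infinite atom at an end kills the path as soon as it is there. At an end of infinite scale no other atom is allowed.

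An end is \emph{reflecting} if its scale is finite and $k$ is finite on a neighbourhood of it in $\Rb$. The end $+\infty$ is \emph{tame} if, near $+\infty$,
$$s\in\mathcal C^1,\qquad\log s'\text{ is Lipschitz},\qquad s(+\infty)-s(z)\le Cs'(z),$$
and similarly for $-\infty$. An outward drift lying between two positive constants gives a tame end. We set $\rho=1/s'$, where $s'$ is the almost everywhere derivative; $s$ may have a singular part.

\begin{lemma}\label{qv}
If $\rho$ is locally integrable, then $D$ has a quadratic variation, and
\begin{equation}\label{occ}
\int_0^tf(D_u)\,\dd[D]_u=\int f(z)L^z_t\,\rho(z)\,\dd z .
\end{equation}
If $\rho$ is not integrable near some point, then $D$ has no quadratic variation once it has crossed a neighbourhood of that point.
\end{lemma}

\begin{proof}
We use the uniform form of L\'evy's crossing theorem \cite{CLPT}. Almost surely, $b-a$ times the number of crossings of $[a,b]$ by a Brownian motion differs from its local time at $a$ by $o(1)$ as $b-a\to0$, uniformly in $a$ and locally uniformly in time. With (\ref{tv}), this gives
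$$\eps\TV^\eps_{u,v}(D)=\int\bigl(L^z_v-L^z_u+o(1)\bigr)\rho_\eps(z)\,\dd z,\qquad\rho_\eps(z)=\frac{\eps}{s(z+\eps)-s(z)},$$
where the integral is over a bounded set. We have $\rho_\eps\to\rho$ almost everywhere, so Fatou's lemma gives the second claim. By Cauchy--Schwarz, $\rho_\eps(z)\le\eps^{-1}\int_z^{z+\eps}\rho$. So if $\rho$ is locally integrable, then $\rho_\eps\to\rho$ in $L^1_{\rm loc}$, which gives the first claim.
\end{proof}

Thus $D$ has local time $\rho(z)L^z_t$. This is bicontinuous exactly when $\rho$ has a continuous version. We call $\rho$ \emph{regulated} if it has a version with finite one-sided limits everywhere. Zeros are allowed.

\begin{theorem}[Construction]\label{exist}
Suppose that $\rho$ is regulated, that $\rho(0-)=\rho(0+)$, and that every reflecting end is tame. Then, from any starting point in $\Rb$, $D^{s,k}$ is almost surely the driver of a path admissible for the unit capacity and the target $0$.
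\end{theorem}

Killing only shortens the path. An end of finite scale that is not reflecting can be removed by changing $s$ beyond an arbitrarily remote level. So in the proof we assume that $k=0$, and that each end is tame or has infinite scale. We write the arguments for $x\ge0$; the other side is symmetric.

Define $g_t(x)\in[0,\infty]$ as the increasing limit of the Picard iterates of (\ref{flow}), started from the constant $x$. It solves (\ref{flow}), lies below every supersolution, and is adapted. It is nondecreasing and left-continuous in $x$. It is continuous in $t$, since $g_u(x)+1$ is a supersolution for a short time after $u$. Minimality gives $g_{q+t}=\tilde g_t\circ g_q$, where $\tilde g$ is the flow of $D_{q+\cdot}$, which we call the flow \emph{restarted} at time $q$.

For $J=[x,x']$, we write $G=g(x)$ and $G'=g(x')$ for the two curves, and set
$$\Delta_t(J)=|J|+\int_0^t\1\{G_u\le D_u<G'_u\}\,\dd[D]_u .$$
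This equals $G'_t-G_t$ as long as $G_t<\infty$.

\subsection{The flow at finite levels}

\begin{proposition}\label{c1}
Almost surely, the set $\Oc=\{(t,x):|g_t(x)|<\infty\}$ is open and contains the line $x=0$, and $\partial_xg_t(x)$ exists and is jointly continuous on $\Oc$.
\end{proposition}

\begin{proof}
In Steps 1 to 4 we assume that $s(\R)=\R$, that $\rho$ is bounded and that $D_0$ is finite.

\medskip\noindent\emph{Step 1: the flow is absolutely continuous.}
Fix $J=[x,x']$. By (\ref{occ}),
$$\Delta_t-\Delta_0=\int\rho(z)\int_0^t\1\{G_u\le z<G'_u\}\,\dd L^z_u\,\dd z .$$
For each $z$, the times $u$ with $G_u\le z<G'_u$ form an interval. Its nonzero endpoints are stopping times at which one of the curves moves up from $z$, so $D\le z$ at these times. Hence Tanaka's formula for $(W-s(z))^+$ on this interval has boundary terms only at times $0$ and $t$. Integrating in $z$ gives
\begin{equation}\label{zv}
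\Delta_t=\Delta_0+A_t-A_0-2\int_0^tH_u\,\dd W_u,
\end{equation}
where
$$A_t=2\int_{G_t}^{G'_t}(W_t-s(z))^+\rho(z)\,\dd z,\qquad H_t=\int_{G_t}^{G'_t}\1\{z<D_t\}\rho(z)\,\dd z .$$

Let $\eta=1/(8\|\rho\|_\infty)$, and let $\theta$ be the minimum of $1$ and the exit time of $W$ from $(W_0-\eta,W_0+\eta)$. Up to time $\theta$ only the levels $z$ with $|s(z)-W_0|<\eta$ carry local time, so we may restrict all the integrals in $z$ to them. Then $0\le A\le\Delta/2$ and $0\le H\le\|\rho\|_\infty\Delta$. Gronwall's lemma gives $\E\,\Delta_\theta(J)^2\le C|J|^2$.

The sum of $\Delta_\theta(J)^2/|J|$ over the dyadic intervals of generation $m$ in $[0,n]$ therefore has bounded expectation. It increases with $m$, so it is almost surely bounded. Hence $g_\theta\in H^1_{\rm loc}$. For $t\le\theta$, the increments of $g_t$ are dominated by those of $g_\theta$. Restarting repeatedly, we find that $g$ is jointly continuous and that every $g_t$ is an absolutely continuous homeomorphism of $\R$. In particular $X_t=g_t^{-1}(D_t)$ is continuous.

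\medskip\noindent\emph{Step 2: the derivative at a fixed point.}
Let $Y=(W-s(G))^+$. Since $G$ does not move while $Y>0$, the right local time at $0$ of the semimartingale $W-s(G)$ is
\begin{equation}\label{K}
K^x_t=2Y_t-2Y_0-2\int_0^t\1\{D_u>G_u\}\,\dd W_u .
\end{equation}
It increases only on $\{D=G\}$. For bounded Borel $f$,
\begin{equation}\label{bal}
\int_0^tf(G)\,\dd K^x=2f(G_t)Y_t-2f(x)Y_0-2\int_0^tf(G)\1\{D>G\}\,\dd W .
\end{equation}
For $f\in\mathcal C^1$ this is an integration by parts, as $Y\dd G=0$. The general case follows by a monotone class argument.

Integrating $1/\Delta$ against (\ref{zv}), we get
$$\int_0^t\Bigl(1-\frac A\Delta\Bigr)\frac{\dd\Delta}\Delta=\frac{A_t}{\Delta_t}-\frac{A_0}{\Delta_0}-2\int_0^t\frac H\Delta\,\dd W .$$
Let $x'\downarrow x$. On the support of $\dd\Delta$ we have $A/\Delta\le2\|\rho\|_\infty(s(G')-s(G))$, which tends to $0$ uniformly on $[0,t]$. Moreover $A_t/\Delta_t\to2\rho(G_t+)Y_t$, and $H/\Delta\to\rho(G+)\1\{D>G\}$ boundedly. By (\ref{bal}), in probability,
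\begin{equation}\label{der}
\log\frac{\Delta_t}{\Delta_0}\longrightarrow\ell_t(x):=\int_0^t\rho(g_u(x)+)\,\dd K^x_u .
\end{equation}

\medskip\noindent\emph{Step 3: $K$ has a jointly continuous version on $\{x\ge0\}$.}
Fix $R>|W_0|$, let $S$ be the hitting time of $-R$ by $W$, and set $\Gamma_u(x)=s(g_u(x))\wedge R$. Define
$$Z_t(x)=\int_0^{t\wedge S}\1\{W_u\le\Gamma_u(x)\}\,\dd W_u,\qquad V(x)=\int_0^S\1\{W_u\le\Gamma_u(x)\}\,\dd u .$$
By (\ref{K}), and since $R$ is arbitrary, it is enough to find a jointly continuous version of $Z$. The variable $V^*=\int_0^S\1\{W_u\le R\}\dd u$ bounds $V$ and has all its moments. Also $Z$ and $V$ do not depend on $x$ when $s(x)\ge R$.

\smallskip
\emph{The function $V$ is continuous.} For fixed $u$, the process $v\mapsto s(g_v(X_u))$, $v\ge u$, is adapted, continuous and monotone. By the occupation formula for semimartingales, $W$ spends no time on this curve. So $\iint\1\{X_u=X_v\}\dd u\,\dd v=0$, and the occupation measure of $X$ for $\dd u$ has no atom. The claim follows, since $V(x)=\int_0^S\1\{W_u\le R,\,X_u\le x\}\dd u$.

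\smallskip
\emph{The process $x\mapsto Z_\infty(x)$ is a martingale in its own filtration.} Let $g^\eps(x)$ be the step process that starts at $x$ and jumps by $\eps$ whenever
$$\Theta_t=\int_0^t\1\{0<D_u<g^\eps_u(x)\}\,\dd[D]_u$$
reaches a new multiple of $\eps$. Induction over the jumps shows that $g^\eps(x)$ is nondecreasing in $x$ and at most $g(x)$. For $\eps<x$, the process $x-\eps+\Theta$ is below $g^\eps(x)$, so it is a supersolution of (\ref{flow}) started from $x-\eps$. Hence
$$g(x-\eps)\le g^\eps(x)\le g(x).$$
Define $\Gamma^\eps$ and $Z^\eps$ using $g^\eps$. As $V$ is continuous, $Z^\eps_\infty(x)\to Z_\infty(x)$ in $L^2$. It therefore suffices to prove the claim for $Z^\eps$.

Let $x_1<\dots<x_j<x_{j+1}$. Run $W$ and $\int\1\{W\le\Gamma^\eps(x_j)\}\dd W$ with the clock $\int\1\{W\le\Gamma^\eps(x_j)\}\dd u$. We obtain a process $W^-$ and a Brownian motion $\beta$. Between two jumps of $\Gamma^\eps(x_j)$, Tanaka's formula identifies $W^-$ as the Skorokhod reflection of $\beta$ below the current level. The next jump time is read from the local times of $W^-$. By induction, $W^-$ is adapted to $\beta$. In the new clock, $S$ and the curves $\Gamma^\eps(x_i)$, $i\le j$, are functionals of $W^-$. So $Z^\eps_\infty(x_1),\dots,Z^\eps_\infty(x_j)$ are measurable with respect to $\beta$.

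By It\^o's representation theorem, a bounded function of these variables is a constant plus an integral $\int h\,\1\{W\le\Gamma^\eps(x_j)\}\dd W$. This is orthogonal to
$$Z^\eps_\infty(x_{j+1})-Z^\eps_\infty(x_j)=\int_0^S\1\{\Gamma^\eps(x_j)<W\le\Gamma^\eps(x_{j+1})\}\,\dd W,$$
which proves the claim.

\smallskip
Now apply Doob's inequality in $t$, then in $x$ (as in Cairoli's inequality), and then the Burkholder--Davis--Gundy inequality. For a dyadic interval $[a,b]$, with $x$ ranging over its dyadic points,
$$\E\sup_{x}\sup_t|Z_t(x)-Z_t(a)|^4\le C\,\E|Z_\infty(b)-Z_\infty(a)|^4\le C\,\E\bigl(V(b)-V(a)\bigr)^2 .$$
The sum over all intervals of generation $m$ is at most $C\,\E[V^*\max(V(b)-V(a))]$. This tends to $0$ as $m\to\infty$, by dominated convergence. So $Z$ is almost surely uniformly continuous in dyadic $x$, uniformly in $t$. Its extension is a version of $Z$, because $Z$ is continuous in $L^2$.

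\medskip\noindent\emph{Step 4: $\ell$ is jointly continuous.}
Almost surely, for all $x>0$ at once, the image of $\dd K^x$ under $u\mapsto g_u(x)$ has no atom. Indeed, if $g(x)=a$ on a time interval, then $D$ avoids $(0,a)$ during it. So $K^{x'}$ is constant there for every dyadic $x'\in(0,x)$, and by continuity so is $K^x$.

These image measures, restricted to $u\le t$, depend weakly continuously on $(t,x)$, and $\rho$ has only countably many discontinuities. Hence $\ell$ is jointly continuous for $x>0$. As $x\downarrow0$, $\ell_t(x)\to\rho(0+)L^0_t$ locally uniformly in $t$. From the left the limit is $\rho(0-)L^0_t$, which is the same. By Step 1, (\ref{der}) and Fubini's theorem, $g_t(x)=\int_0^xe^{\ell_t(y)}\dd y$ for rational $t$, and then for all $t$.

\medskip\noindent\emph{Step 5: localization.}
Return to the general case and fix $n$. The successive passages of $|D|$ between $n$ and $n+1$ cut any compact time interval into finitely many pieces. On each piece, $|D|\le n+1$ or $|D|\ge n$. In the first case, Steps 1 to 4 apply to the restarted flow, after changing $s$ outside $[-n-1,n+1]$. In the second case, the restarted flow fixes $[-n,n]$. Composing, we see that $\{|g_t(x)|<n\}$ is open and that $\partial_xg$ is continuous on it.
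\end{proof}

\subsection{Reflection at infinity}
Let $I_t=\{x:(t,x)\in\Oc\}$ and $T(x)=\inf\{t:x\notin I_t\}$. Since $I_t$ is open, left-continuity in $x$ and the bound $g_t(x)\ge x$ show that $g_t$ maps $I_t$ onto $\R$. Put $X_t=g_t^{-1}(D_t)\in\overline{I_t}$. Set $\lambda_t(x)=1/\partial_xg_t(x)$ on $\Oc$, and $\lambda_t(x)=\lim_{u\uparrow T(x)}\lambda_u(x)$ for $t\ge T(x)$.

\begin{lemma}\label{refl}
Suppose that the tameness conditions at $+\infty$ hold on $[n-1,\infty)$, where $n\ge2$. Then, almost surely:
\begin{enumerate}
\item[(a)] $\lambda_t(x)$ is jointly continuous on $\{x>n\}$;
\item[(b)] for all small enough dyadic intervals $J$ in a given compact subset of $(n,\infty)$, and all $u<v$, the number of crossings of $J$ by $X$ satisfies
$$N_{u,v}(J)\le C\Bigl(\frac1{\Delta_u(J)}-\frac1{\Delta_v(J)}\Bigr)+C|J|^{-1/2}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
On $[n-1,\infty)$ and in the clock $[D]$, the driver is a Brownian motion with bounded drift. Write $d=|J|$.

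(a) Put $\lambda_t(J)=d/\Delta_t(J)$, which is continuous and nonincreasing in $t$. Let $J_1,J_2$ be the two halves of $J=[x,x']$, and $\tau$ the time at which $\Delta(J)$ reaches $\sqrt d$. Let $\phi(\cdot\,;a,b)$ be the piecewise linear function that vanishes outside $(0,a+b)$ and has its peak $1$ at $a$. The function $\Psi(y,a,b)=\int_{-\infty}^y\phi(r;a,b)\dd r$ is $\mathcal C^1$, with $0\le\Psi\le(a+b)/2$ and $|\partial_a\Psi|,|\partial_b\Psi|\le1/2$.

Apply It\^o's formula to $\Psi(D-G,\Delta(J_1),\Delta(J_2))$ before time $\tau\wedge T(x)$. The motion of $G$ contributes nothing, since $\phi=0$ when $G$ moves. The second-order term is $\frac12\dd\log(\Delta(J_1)/\Delta(J_2))$. The other finite-variation terms add up to $O(\sqrt d)$, and the martingale part has bracket at most $\sqrt d$. So, outside an event of probability $Ce^{-cd^{-1/10}}$, we have $|\lambda_t(J_1)-\lambda_t(J_2)|\le d^{1/5}$ up to time $\tau\wedge T(x)$.

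After $T(x)$ both quantities are constant. Their harmonic mean is $\lambda_t(J)$, so after $\tau$ both are at most $\sqrt d+d^{1/5}$. Thus, outside the same event,
$$\sup_t|\lambda_t(J_1)-\lambda_t(J_2)|\le2d^{1/5}.$$
Apply the Borel--Cantelli lemma to the intervals $[i2^{-m},(i+2)2^{-m}]$ in a compact set. It shows that $\lambda_t(J)$ converges, as the dyadic interval $J$ shrinks to a point $y$, to a jointly continuous function $\lambda^*_t(y)$, uniformly in $t$ and locally uniformly in $y$.

On $\Oc$ we have $\lambda^*=\lambda$. If $y>\sup I_t$, then $\Delta(J)$ is constant after time $t$ for small $J\ni y$. If $y=\sup I_t$, then $\lambda^*_t(y)=0$, because $\int^y1/\lambda_t$ diverges. In both cases $\lambda^*(y)$ is constant after time $t$. So $\lambda^*=\lambda$ everywhere.

(b) Start a \emph{trial} when $D$ touches the upper curve $G'<\infty$, and end it when $D$ next touches the lower curve $G$; then wait for the next trial. The lower curve does not move during a trial. The number $N_{u,v}(J)$ is at most $2$ plus twice the number of trials contained in $[u,v]$. Call a trial \emph{successful} if, during it, $1/\Delta$ drops by at least $1/2$ or $G'$ reaches $\infty$. We claim that, given the past, a trial is successful with probability at least $c>0$. Let $\Delta$ and $y$ be the values of $\Delta(J)$ and $G'$ at its start.

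Suppose that $\Delta\le1$. The driver must visit the midpoint of $[y-\Delta,y]$. With probability at least $c$ it then stays in this interval for a $[D]$-time $\Delta^2$. This lowers $1/\Delta$ by at least $1/(1+\Delta)\ge1/2$.

Suppose that $\Delta>1$, and let $z_j=y-\frac12+j$ for $j\ge0$. The driver must visit $z_0$. Say that stage $j$ is passed if, starting from $z_j$, the driver spends $[D]$-time $1$ in $(z_j,z_j+\frac12)$ and then reaches $z_{j+1}$, all before hitting $y-1$. Per unit of $L^{z_j}$, excursions from $z_j$ that do this occur at rate at least $c/s'(z_j)$. Excursions that reach $y-1$ occur at rate at most $C/s'(y)$. So all the stages are passed in succession with probability at least
$$\prod_{j\ge0}\Bigl(1+C\frac{s'(z_j)}{s'(y)}\Bigr)^{-1}\ge\exp\Bigl(-C\,\frac{s(\infty)-s(y-1)}{s'(y)}\Bigr)\ge c,$$
by tameness. After stage $j$ we have $G'\ge y+j+1$. So on this event $G'$ reaches $\infty$ during the trial, which proves the claim.

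At most $2(1/\Delta_u-1/\Delta_v)+1$ successful trials are contained in $[u,v]$, and there are at most $2/d+1$ in all. By Azuma's inequality, outside an event of probability $Cd^{-4}e^{-c/\sqrt d}$, every run of $m\ge d^{-1/2}$ consecutive trials among the first $d^{-2}$ contains at least $cm/2$ successes. For small $d$ there are then fewer than $d^{-2}$ trials, and the stated bound holds. The Borel--Cantelli lemma concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
If $x>0$ and $T(x)<\infty$, then $+\infty$ has finite scale, so it is tame. We can choose $q<T(x)$, in a fixed countable dense family of stopping times, with $g_q(x)>n$. Near $x$, the map $g_q$ is a $\mathcal C^1$ diffeomorphism and $\lambda_{q+t}=\lambda_q\cdot\tilde\lambda_t\circ g_q$, where $\tilde\lambda$ belongs to the restarted flow. So Lemma \ref{refl}, applied to restarted flows, controls a neighbourhood of every such $x$. With Proposition \ref{c1}, it shows that $\lambda$ is jointly continuous everywhere. Clearly $\lambda_t$ is a capacity on $I_t$.

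\emph{Continuity of $X$.} This is clear at times when $D$ is finite. Suppose that $D_t=+\infty$, so that $X_t=b:=\sup I_t$. For $x<b$, the curve $g(x)$ is bounded near time $t$, so $X>x$ near time $t$. After time $t$ we have $X\le b$. It remains to exclude that $b':=\limsup_{u\uparrow t}X_u>b$. In that case every $x\in(b,b')$ has $T(x)=t$. Since $g_u(x)\to\infty$ as $u\uparrow t$, we have $X_u<x$ at times arbitrarily close to $t$. So every segment inside $(b,b')$ is crossed infinitely often, contradicting Lemma \ref{refl}(b).

\emph{Local time.} Let $\mu=\lambda_t(X_t)^2\dd[D]_t$, a measure of full support carried by $\{t:D_t\in\R\}$. By (\ref{flow}), the image of $\dd[D]$ under $t\mapsto(t,X_t)$ is $\dd x\,\dd_t(1/\lambda_t(x))$ on $\Oc$. Since $\lambda(x)$ is continuous, and constant after $T(x)$, the occupation density of $X$ with respect to $\mu$ is $1-\lambda_t(x)$.

\emph{Quadratic variation.} It remains to show that $\dd[X]=\mu$. On time intervals where $D$ is finite, this is Lemma \ref{chain}. Every segment of length $\eps$ contains a dyadic interval of length $d\in(\eps/4,\eps/2]$. So if $X([u,v])\subset(n,\infty)$, then (\ref{tv}) and Lemma \ref{refl}(b) give
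$$\eps\TV^\eps_{u,v}(X)\le16d^2\sum_JN_{u,v}(J)\le C\sum_Jd\,\bigl(\lambda_u(J)-\lambda_v(J)\bigr)+O(\sqrt d)\longrightarrow C\mu([u,v]).$$
By restarting, the bound $\limsup\eps\TV^\eps\le C\mu$ holds on all intervals close enough to any given time at which $D$ is infinite and $X$ is finite. In a compact time interval on which $X$ is finite, such times form a compact $\mu$-null set. So the constant can be chosen uniformly, and the set can be covered by finitely many such intervals of arbitrarily small total $\mu$-mass. By the additivity of $\TV^\eps$ we get $\dd[X]=\mu$. Hence $X$ is admissible, with flow $g$ and driver $D$.
\end{proof}

\section{Characterization of the covariant Markov families}\label{sec:char}

\subsection{The axioms}
For each capacity $\lambda$ and all $x,x_0\in\overline I$, let $\Pb^\lambda_{x\to x_0}$ be a law on admissible paths started from $x$, depending measurably on $x$.

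\begin{definition}
The family $\Pb$ is a \emph{covariant Markov family} if:
\begin{enumerate}
\item[(C)] every stretching $g$ from $\lambda$ to $\tilde\lambda$ maps $\Pb^\lambda_{x\to x_0}$ to $\Pb^{\tilde\lambda}_{g(x)\to g(x_0)}$;
\item[(M)] for every stopping time $T$, on the event $\{T<\zeta\}$, the law of $X_{T+\cdot}$ given $\mathcal F_T$ is $\Pb^{\lambda_T}_{X_T\to x_0}$.
\end{enumerate}
It is \emph{side-local} if, whenever $x_1$ lies strictly between $x$ and $x_2$, the laws $\Pb^\lambda_{x\to x_1}$ and $\Pb^\lambda_{x\to x_2}$ agree before the hitting time of $x_1$. It is \emph{symmetric} if it is covariant under $x\mapsto-x$.
\end{definition}

Axioms (C) and (M) do not relate interior targets to boundary targets, so we treat the two cases separately. Fix $x_0\in\{0,\pm\infty\}$, and let $\Q_z$ be the law of the driver under $\Pb^1_{z\to x_0}$. By Lemma \ref{det}, a path and its driver have the same filtration, and the driver of $X_{T+\cdot}$ is $D_{T+\cdot}$. So \emph{covariant Markov families correspond bijectively to strong Markov families $(\Q_z)_{z\in\Rb}$ of drivers, which must also be translation covariant if $x_0=\pm\infty$}. Taking $T=0$ shows that $\Q_z(\zeta>0)\in\{0,1\}$. We call $\Q_z$ \emph{empty} if this probability is $0$. The driver then never visits $z$.

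Let $h(z,a)$ be the $\Q_z$-probability of visiting $a\in\R$.

\begin{lemma}\label{walk}
The family $\Q$ is determined by $h$ and the exit probabilities from bounded intervals. If $\Q_{+\infty}$ is not empty, then $h(+\infty,a)=\lim_{z\to\infty}h(z,a)$ and $\lim_{a\to\infty}h(+\infty,a)=1$.
\end{lemma}

\begin{proof}
The successive distinct points that $D$ visits in a finite subset of $\R$ form a Markov chain, and its transition probabilities are among these data. As $D$ is constant on no interval, these chains, for all finite sets of dyadic points, determine it. A non-empty path from $+\infty$ visits all large levels. The last two claims follow from this and the identity $h(+\infty,a)=h(+\infty,z)h(z,a)$ for $z>a$.
\end{proof}

\subsection{Boundary targets}
A \emph{type} consists of $\nu\in\R$, a rate $\kappa\in[0,\infty)$, and a choice between \emph{open} and \emph{closed}, where open is allowed only if $\kappa=0$. For the target $-\infty$, the driver of this type is $B_t+(1-\nu)t$, with $B$ a Brownian motion, killed at rate $\kappa$. If the type is closed, it is also killed at $+\infty$. If the type is open, it is reflected at $+\infty$ (for $\nu<1$) or can start from there (for $\nu\ge1$), as in Section \ref{sec:diff}. For the target $+\infty$ we take the mirror image. We also allow the \emph{empty type}, for which all paths are empty.

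\begin{theorem}\label{bdry}
For a boundary target, the covariant Markov families are exactly those whose driver is of one of these types.
\end{theorem}

\begin{proof}
Take $x_0=-\infty$. If $\Q_0$ is empty, then so is every $\Q_z$. Otherwise, parametrize $D$ by $[D]$ until it leaves $\R$. By the Markov property and translation covariance, this is a continuous L\'evy process killed at a constant rate. Its quadratic variation is $t$, so it is $B_t+(1-\nu)t$ killed at some rate $\kappa$.

If $\Q_{+\infty}$ is empty, the type is closed. Otherwise, $h(+\infty,a)$ does not depend on $a$, by covariance, so it equals $1$ by Lemma \ref{walk}. Then $h(z,a)=1$ for all $z>a$. This forces $\kappa=0$, and Lemma \ref{walk} identifies $\Q$ with the open type.

Conversely, a driver of a given type, stopped on hitting $-m$, is admissible for the target $-m$, by Theorem \ref{exist} and a translation. Until that time equation (\ref{flow}) does not involve $m$. Letting $m\to\infty$ gives a path admissible for the target $-\infty$. These drivers are strong Markov and translation covariant.
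\end{proof}

\subsection{Interior targets}
Now $x_0=0$. We call the family \emph{irreducible} if $h(z,a)>0$ for all $z,a\in\R$.

\begin{theorem}[Classification]\label{main}\
\begin{enumerate}
\item[(i)] An irreducible covariant Markov family is determined by its driver, which is a diffusion $D^{s,k}$. The function $\rho=1/s'$ is locally integrable, and $M(z)=\int_0^z\rho$ is differentiable at $0$.
\item[(ii)] Suppose that $\rho$ is regulated and that every reflecting end is tame. Then $D^{s,k}$ is the driver of a covariant Markov family if and only if $\rho(0-)=\rho(0+)$.
\item[(iii)] In particular, the irreducible covariant Markov families whose driver has bicontinuous local times and no reflecting end are in bijection with the diffusions $D^{s,k}$ that have a continuous $\rho$ and no reflecting end.
\end{enumerate}
\end{theorem}

Killing a family when its driver arrives at $\pm\infty$ preserves both axioms. So (iii) describes, up to that time, every irreducible family whose driver has bicontinuous local times.

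\begin{proof}
We use the classical description of linear diffusions (\cite[Chapters 3--5]{IM}, \cite[Chapter II]{BS}). A continuous strong Markov process on $\R$, with possibly finite lifetime, in which every point can be reached from every other, is a time change of some $D^{s,k}$ killed on leaving $\R$. The pair $(s,k|_\R)$ is unique up to $(cs,k/c)$. The harmonic functions of the process solve
\begin{equation}\label{sl}
\dd(\dd\varphi/\dd s)=2\varphi\,\dd k .
\end{equation}
On $[0,\infty)$ the same description holds, with a reflection at $0$.

This applies to the driver, parametrized by $[D]$ until it leaves $\R$. By Lemma \ref{qv}, $\rho$ is locally integrable.

\emph{The ends.} For $z>a$, the Markov property gives $h(z,a)=\varphi(z)/\varphi(a)$, where $\varphi$ is a positive nonincreasing solution of (\ref{sl}). We choose the atom of $k$ at $+\infty$ so that $D^{s,k}$ has the same function $h(z,a)$ for $a<z\le+\infty$.

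If $\Q_{+\infty}$ is empty, the driver never visits $+\infty$, and we take an infinite atom. Otherwise $\varphi(\infty)>0$ and $h(+\infty,a)=\varphi(\infty)/\varphi(a)$, by Lemma \ref{walk}. If $s(\infty)=\infty$, the end is not reached from inside, and we take no atom. If $s(\infty)<\infty$, note that $\varphi$ is convex in $s$. So (\ref{sl}) shows that $k$ is finite near $+\infty$, and that $(\dd\varphi/\dd s)(\infty)=-2\kappa\varphi(\infty)$ for some $\kappa\in[0,\infty)$. This is the boundary condition of a reflecting end with an atom $\kappa$, and it determines $\varphi$ up to a constant.

We treat $-\infty$ in the same way. By Lemma \ref{walk}, the driver is $D^{s,k}$.

\emph{The target.} Start from $0$, take $t>0$ small, and let $r=1/\lambda_t(0)$. Then $L^0_t>0$ and $g_t(x)\sim rx$ as $x\to0$. By (\ref{flow}) and (\ref{occ}), for small $x>0$,
\begin{equation}\label{targ}
\int_0^xL^z_t\rho(z)\,\dd z\le g_t(x)-x\le\int_0^{g_t(x)}L^z_t\rho(z)\,\dd z,
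\end{equation}
and similarly for $x<0$. Taking two-sided limits as $z\to0$,
$$\frac{r-1}{rL^0_t}\le\liminf\frac{M(z)}z\le\limsup\frac{M(z)}z\le\frac{r-1}{L^0_t}.$$
As $t\to0$ we have $r\to1$, so the two limits are finite and equal. This proves (i).

For regulated $\rho$, $M$ is differentiable at $0$ exactly when $\rho(0-)=\rho(0+)$. So (ii) follows from (i), Theorem \ref{exist} and the strong Markov property of $D^{s,k}$. Finally, (iii) follows from (i), (ii) and Lemma \ref{qv}.
\end{proof}

For example, $s'(z)=e^{z^2}$ and $k=0$ give a symmetric family driven by an Ornstein--Uhlenbeck process. It cannot be prolonged, and it is not a burglar family. So the conclusion of \cite{D} fails without side-locality.

\subsection{Side-local families}

\begin{theorem}\label{side}
The side-local covariant Markov families are exactly the following. Choose two types $\tau_+,\tau_-$ and a number $\kappa_0\in[0,\infty]$, with $\kappa_0=\infty$ if one of the types is empty. The drivers for the targets $-\infty$ and $+\infty$ have types $\tau_+$ and $\tau_-$ respectively. For the target $0$, the driver behaves as $\tau_+$ on $(0,+\infty]$ and as $\tau_-$ on $[-\infty,0)$. It has no skewness at $0$, and is killed at rate $\kappa_0$ per unit of local time at $0$ (on arrival, if $\kappa_0=\infty$).
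\end{theorem}

\begin{proof}
Theorem \ref{bdry} provides $\tau_+$ and $\tau_-$. Before the path hits $x_1$, its drivers for the targets $x_1$ and $x_2$ differ by a constant. Taking $x_2\in\partial I$, side-locality shows that the driver for the target $0$ behaves as $\tau_\pm$ until it hits $0$. If $\Q_0$ is empty, we are in the case $\kappa_0=\infty$.

Suppose that $\Q_0$ is not empty. We show that the family is irreducible. Assume that $h(0,b)>0$ for some $b>0$, so that $\tau_+$ is not empty. From $\eps>0$, the probability of reaching $b$ without visiting $0$ is $O(\eps)$. By the Markov property at the hitting time of $\eps$, we have $h(0,b)\le O(\eps)+h(\eps,0)$. So $h(\eps,0)>0$ for small $\eps$, and all points of $[0,\infty)$ communicate. The same argument applies on the left.

Thus the family is irreducible unless the driver from $0$ stays on one side, say in $[0,\infty)$. In that case it is reflected at $0$, with $L^0_t>0$ and $\rho(0+)>0$. The first inequality of (\ref{targ}) gives $\lambda_t(0)<1$. But $\lambda_t=1$ on $(-\infty,0)$, which contradicts the continuity of $\lambda_t$.

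So Theorem \ref{main}(i) applies. Comparing with $\tau_\pm$ gives $s'(z)=c_\pm e^{-2(1-\nu_\pm)|z|}$ for $\pm z>0$, and determines $k$ away from $0$. Since $M$ is differentiable at $0$, we have $c_+=c_-$. We normalize both to $1$ and set $\kappa_0=k(\{0\})$.

Conversely, every reflecting end in the list is tame. So these families exist, by Theorems \ref{exist} and \ref{bdry}. They are side-local because each type is translation covariant.
\end{proof}

Every family in the list is obtained by killing one that has two open types and $\kappa_0=0$. This gives the following.

\begin{corollary}
The side-local covariant Markov families that are maximal in time are indexed by $(\nu_-,\nu_+)\in\R^2$. Their driver has drift $1-\nu_+$ above the target and $\nu_--1$ below it. The symmetric ones are the burglars of \cite{D}, for which $\nu_-=\nu_+$.
\end{corollary}

\section{Diffusions that are not drivers}\label{sec:ex}

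We show that neither hypothesis of Theorem \ref{main}(ii) can simply be deleted.

\subsection{An end that cannot reflect}

\begin{proposition}
There is a positive continuous $\rho$, with $s=\int_0^\cdot1/\rho$ bounded above, such that with positive probability the path driven by $D$ has no limit when $D$ first reaches $+\infty$. In particular, $D^{s,0}$ is not a driver.
\end{proposition}

\begin{proof}
Let $z_1=1$, $\rho=1$ on $(-\infty,1]$, $D_0=1$, $G=g(2)$ and $G'=g(3)$. Suppose that $\rho$ is defined up to $z_n$, and let $T_n$ be the hitting time of $z_n$. The law of $G'_{T_n}$ is then fixed. We will choose $y_n\ge z_n+1$ and $R_n\ge2^n$, and set $z_{n+1}=y_n+1$ and
$$\rho(z)=R_ne^{4(z-z_n)}\ \text{ on }(z_n,y_n],\qquad\rho=2^n\ \text{ on }(y_n,z_{n+1}].$$
We want each of the following events to have probability greater than $1-2^{-n-2}$.
\begin{itemize}
\item At some time $t$ between $T_n$ and the hitting time of $y_n$, we have $D_t>G'_{T_n}+[D]_t-[D]_{T_n}$. This implies $D_t>G'_t$.
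\item Between the hitting time of $y_n$ and $T_{n+1}$, the driver spends $[D]$-time more than $z_{n+1}+1$ in $(z_n,z_n+1)$.
\end{itemize}
Between $T_n$ and the hitting time of $y_n$, with the time below $z_n$ removed, $D$ is a reflected Brownian motion with drift $2$, whatever $R_n$ is. The removed time tends to $0$ in probability as $R_n\to\infty$. So the first event is likely enough if we take $y_n$ large, and then $R_n$ large.

Between the hitting time of $y_n$ and $T_{n+1}$, $L^{y_n}$ increases by an exponential variable of mean $2^{1-n}$. As $R_n\to\infty$ we have $s(y_n)-s(z_n)\to0$, so the increments of $L^z$ for $z\in[z_n,z_n+1]$ approach this variable. Since $\rho\ge R_n$ there, the second event is also likely enough for large $R_n$.

Finally, replace the two jumps of $\rho$ by linear interpolations just to the right of $z_n$ and $y_n$, on intervals so short that the two strict bounds on the probabilities persist. The resulting $\rho$ is continuous, and $s(\infty)<\infty$.

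With probability at least $1/2$ all these events occur. Then $G_{T_n}\ge z_n+1$ for all $n$, by induction using the second event. During each interval $[T_n,T_{n+1}]$, the driver goes above $G'$ and then below $G$. So $X$ crosses $[2,3]$ infinitely often before $D$ reaches $+\infty$.
\end{proof}

\subsection{An obstruction at finite levels}

\begin{proposition}
There is a locally integrable $\rho$, equal to $1$ outside $[1,2]$, such that $s=\int_0^\cdot1/\rho$ is finite and $D^{s,0}$ is not a driver.
\end{proposition}

\begin{proof}
Let $X$ be admissible, with a finite driver on $[0,t]$. Then $I_t=\R$. For $u<v\le t$, put $A=X([u,v])$ and $\delta=[D]_v-[D]_u$. By uniform continuity of $\lambda$, as $v-u\to0$,
$$\delta=\int_A\Bigl(\frac1{\lambda_v}-\frac1{\lambda_u}\Bigr)\le o(1)\,|g_u(A)|\le o(1)\bigl(\operatorname{osc}_{[u,v]}D+2\delta\bigr).$$
Hence $\delta=o(\operatorname{osc}_{[u,v]}D)$, uniformly in $u$ and $v$.

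For $n\ge1$, let $A_n=[1+2^{-n},\,1+2^{-n}+3\cdot16^{-n}]$. Take $\rho=8^n$ on the middle third of $A_n$, $\rho=8^{-n}$ on its outer thirds, and $\rho=1$ elsewhere. The middle third has $\rho$-mass $2^{-n}$ and $s$-length $128^{-n}$, and each outer third has $s$-length $2^{-n}$. So from the centre of $A_n$, with probability at least $c$, the driver needs $[D]$-time at least $c4^{-n}$ to leave $A_n$.

On its way from $0$ to $2$, the driver makes one such trial for each $n$. These trials are independent and occupy disjoint time intervals. Almost surely, infinitely many of them have $\delta\ge c4^{-n}$, while the oscillation is at most $3\cdot16^{-n}$. This contradicts the first paragraph.
\end{proof}

\end{document}
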